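\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An integral criterion for the Hopf--Oleinik lemma\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the boundary points of Lipschitz domains at which the Hopf--Oleinik lemma holds for all uniformly elliptic nondivergence operators, and those at which the normal derivative vanishes for all of them. Both criteria test the function defining the boundary against a class of doubling measures. No convexity, supporting hyperplane or tangent hyperplane is required.
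\end{abstract}

\section{Introduction}

The Hopf--Oleinik lemma says that a positive supersolution of a uniformly elliptic nondivergence equation cannot decay faster than linearly at a boundary point, provided that the boundary is good enough there. For domains with an interior ball it is due to Zaremba \cite{Z10} in the harmonic case, and to Hopf \cite{H52} and Oleinik \cite{O52} in general. The survey \cite{AN22} gives the full history.

The ball was later replaced by a $C^{1,\mathrm{Dini}}$ paraboloid \cite{W67,Him70,Lie85,S08}, and unbounded drifts were admitted in \cite{S10,Naz12}. Lian, Xu and Zhang \cite{LXZ} allowed the paraboloid to tilt from one scale to the next (the Reifenberg $C^{1,\mathrm{Dini}}$ condition). Torres-Latorre \cite{T24} obtained growth bounds in $C^1$ domains that need not be Dini.

In the opposite direction, let the boundary be the graph $x_n=F(x')$, with $F\ge0$ and $F(0)=0$. Apushkinskaya and Nazarov \cite{AN16} proved that if $F$ is convex and $\delta(r)=\max_{|x'|\le r}F(x')/|x'|$ is not a Dini function, then every solution vanishing on the boundary has zero normal derivative at the origin. Their operators may have a drift whose normal component is small compared with $\delta$. Safonov \cite{S18} removed the convexity. His condition, as quoted in \cite{LZ}, is that the $j$-th dyadic annulus contains a ball of proportional size on which $F(x')/|x'|\ge h_j$, where $\sum h_j=\infty$. Lian and Zhang \cite{LZ} extended this to the Pucci class.

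These two groups of results leave a gap (see Examples~\ref{ex1} and \ref{ex2}), and the second group needs a supporting hyperplane. More is known for the Laplacian. If $F$ is Lipschitz and one of the integrals $\int F_\pm(y)|y|^{-n}dy$ converges at the origin, then the other one determines the behavior of the normal derivative. This is Burdzy's theorem \cite{Bu86}; see also \cite{Ga91,Ca02}.

We close the gap for all Lipschitz graphs. For equations without drift the result reads as follows.
\vspace{0.1cm}

\noindent\textit{Let $F$ be Lipschitz, $F(0)=0$, and $\Omega=\{x_n>F(x')\}$. Consider all doubling measures $\mu$ on the unit ball of $\R^{n-1}$ such that $\mu(\{|y|<r\})\asymp r^{n-1}$ and the integrals $\int_{r<|y|<1}y|y|^{-n}d\mu$ are bounded. Put}
$$
I_\mu(r)=\int_{r<|y|<1}\frac{F(y)}{|y|^n}\,d\mu(y).
$$
\textit{The Hopf--Oleinik lemma holds at the origin for all uniformly elliptic equations if and only if every $I_\mu$ is bounded above. All solutions of all such equations that vanish on $\partial\Omega$ near the origin have zero normal derivative there if and only if every $I_\mu(r)$ tends to $+\infty$ as $r\to0$.}
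\vspace{0.1cm}

This follows from a description of the possible growth rates. Every positive solution vanishing on the boundary satisfies $u(0,r)\asymp r\exp(-I_\mu(r))$ for some such $\mu$ (Theorem~\ref{direct}). Conversely, every such $\mu$, multiplied by a small constant, comes from an equation (Theorem~\ref{converse}). For convex domains and drifts in $L_n$ we obtain the theorem of \cite{AN16} with two-sided bounds, and without the hypothesis $\mathcal J_\sigma=o(\delta)$ that ties the drift to the boundary (Corollary~\ref{convex}).

The first theorem combines a separation argument with the boundary Harnack principle, which was used in this problem by Safonov \cite{S08}. Measures of the same order of singularity appear in the work of Guillen, Kitagawa and Schwab \cite{GKS} on Dirichlet-to-Neumann maps. For the second theorem we build the coefficients by averaging Taylor's formula over segments, as in Sobolev's integral representation. This step plays the role that quasiconformal maps play for planar divergence form equations in \cite{CFK}.

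\subsection{Notation and Conventions}

We write $x=(x',x_n)\in\R^n$, $n\ge2$, and use $y$ for points of $\R^{n-1}$. The standard basis is $e_1,\dots,e_n$. Open balls in $\R^n$ and $\R^{n-1}$ are $B_r(x)$ and $B'_r(y)$; the center is omitted if it is $0$. We put $t_\pm=\max\{\pm t,0\}$ and
$$
r_j=2^{1-j},\qquad j\ge0 .
$$
The identity matrix is $\mathcal I$, and $\mathbf a:\mathbf m=\operatorname{tr}(\mathbf{am})$. The operators have measurable coefficients and the form
\begin{equation}\label{op}
\cL u=-\mathbf a(x):D^2u+\mathbf b(x)\cdot Du,\qquad
\nu\mathcal I\le\mathbf a\le\nu^{-1}\mathcal I,\qquad \|\mathbf b\|_{L_n}\le\mathfrak B ,
\end{equation}
where $\mathbf a$ is symmetric and $\mathbf b=(\mathbf b',b^n)$. An operator given on a subset of $\R^n$ is continued by $-\Delta$. Solutions and supersolutions ($\cL u\ge0$) belong to $W^2_{n,loc}$ and satisfy the corresponding relation almost everywhere.

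Unless stated otherwise, the positive constants $c,C,N$ depend only on $n,\nu,\mathfrak B$ and the Lipschitz constant $K$ below. If a measure of the class $\cM(A)$ is given, they may also depend on $A$. The relation $X\asymp Y$ means $cY\le X\le CY$; it is also used for measures and for quadratic forms.

\section{Preliminaries}

\subsection{Properties of $\Omega$}

Throughout, $F:\R^{n-1}\to\R$ is Lipschitz with constant $K\ge1$, and $F(0)=0$. We put
$$
\Omega=\{x_n>F(x')\},\qquad d(x)=x_n-F(x'),\qquad \hat y=(y,F(y)).
$$
Sets and measures on $\partial\Omega$ are identified with their projections to $\R^{n-1}$. Further,
\begin{gather*}
\cP_r=\{|x'|<r,\ |x_n|<2Kr\},\qquad \cP_r(\hat y)=\hat y+\cP_r,\qquad \Omega_r=\Omega\cap\cP_r,\\
\Gamma_r=\partial\Omega\cap\overline{\cP}_r,\qquad S_r=\Omega\cap\partial\cP_r,\qquad T_r=\{|x'|\le r,\ x_n=2Kr\}.
\end{gather*}
Thus $\partial\Omega_r$ is the disjoint union of $\Gamma_r$ and $S_r$, and $T_r\subset S_r$. The drift is measured by
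$$
J'(r)=\int_r^1\|\mathbf b'\|_{L_n(\Omega_t)}\frac{dt}t,\qquad
J_n(r)=\int_r^1\|b^n\|_{L_n(\Omega_t)}\frac{dt}t .
$$
Both $J'(0)$ and $J_n(0)$ are finite if $|\mathbf b|\in L_q$ with $q>n$.

\begin{lemma}\label{nonflat}
Let $x_n-F(y^0)\ge2K|x'-y^0|$ and $0<\rho\le|x-\hat y^0|$. Let $l$ be an affine function with $|Dl|=1$. Then either $|l(x)|\ge c\rho$, or $|l(\hat y)|\ge c\rho$ for all $y$ in some ball of radius $c\rho$ contained in $B'_\rho(y^0)$. Here $c=c(K)$.
\end{lemma}

\begin{proof}
Put $\xi=Dl$. If $|\xi'|\ge\frac32K|\xi_n|$, take $y^1=y^0+\frac\rho2\,\xi'/|\xi'|$. Then
$|l(\hat y^1)-l(\hat y^0)|\ge\frac\rho2(|\xi'|-K|\xi_n|)\ge c\rho$.
Otherwise $|l(x)-l(\hat y^0)|\ge\frac14|\xi_n|(x_n-F(y^0))\ge c\rho$. So $|l|\ge c\rho$ at one of the points $x,\hat y^0,\hat y^1$, and the claim follows because $y\mapsto l(\hat y)$ is Lipschitz.
\end{proof}

\subsection{Properties of the class $\cM$}

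\begin{definition}
A finite Borel measure $\mu$ on $\R^{n-1}$, concentrated on $\overline{B'_1}$, belongs to $\cM(A)$ if
\begin{align*}
\mu(B'_{2\rho}(y))\le A\,\mu(B'_\rho(y))\qquad&\text{for } |y|\le1,\ \rho>0,\\
A^{-1}\le r^{1-n}\mu(B'_r)\le A\qquad&\text{for } 0<r\le1 .
\end{align*}
We put $\cM=\bigcup_A\cM(A)$ and
$$
I_\mu(r)=\int_{r<|y|<1}\frac{F(y)}{|y|^n}\,d\mu,\qquad
Y_\mu(r)=\int_{r<|y|<1}\frac{y}{|y|^n}\,d\mu .
$$
The measure $\mu\in\cM$ is \emph{balanced} if $Y_\mu$ is bounded. The class of balanced measures is denoted by $\cM_0$.
\end{definition}

Lebesgue measure on $B'_1$ is balanced. For $\mu\in\cM(A)$ and $r\le1$, a ball of radius $\ep r$ contained in $B'_r$ has measure at least $c(\ep)r^{n-1}$. One dyadic annulus contributes $O(1)$ to $I_\mu$ and to $Y_\mu$. The measure $d\lambda=|y|^{2-n}d\mu$ is also doubling on the unit ball, and $\lambda(B'_r)\asymp r$.

\begin{lemma}\label{rebalance}
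For every $\mu\in\cM$ there is $\widetilde\mu\in\cM_0$ with $\widetilde\mu\asymp\mu$.
\end{lemma}

\begin{proof}
Let $m$ be the restriction of $|y|^{-n}\mu$ to a dyadic annulus. The set of vectors $\int yw\,dm$ with $N^{-1}\le w\le N$ is convex and compact. Its support function is
$$
N\int(\xi\cdot y)_+dm-N^{-1}\int(\xi\cdot y)_-dm\ge(cN-CN^{-1})|\xi| .
$$
For large $N$ this is nonnegative, so the set contains $0$. Choose a corresponding $w$ on each annulus and put $\widetilde\mu=w\mu$.
\end{proof}

\subsection{Properties of the elliptic measure}

We call $\cL$ \emph{regular} if $\mathbf a$ is continuous in the open set under consideration and $\mathbf b$ is bounded. For a regular operator the Dirichlet problem in $\Omega_r$ with continuous data is uniquely solvable \cite[Theorem~9.30]{GT}. This defines the elliptic measure $\omega_r^x$ on $\partial\Omega_r$. For $\rho<r$ and $x\in\Omega_\rho$, uniqueness gives
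\begin{equation}\label{markov}
\omega_r^x=\omega_\rho^x\big|_{\Gamma_\rho}+\int_{S_\rho}\omega_r^z\,d\omega_\rho^x(z).
\end{equation}

We use the interior Harnack inequality and the following three facts. The first is the Aleksandrov--Bakelman estimate \cite[Theorem~9.1]{GT}. For the others, and for the Harnack inequality with drift in $L_n$, see \cite{S10,KS11}; the case $\mathbf b=0$ goes back to \cite{Ba84}. The constants do not depend on the regularity of $\cL$.

\begin{itemize}
\item[(A)] If $G$ is bounded and $w\in W^2_{n,loc}(G)\cap C(\overline G)$, then
$$\sup_Gw\le\sup_{\partial G}w_++C\operatorname{diam}G\,\|(\cL w)_+\|_{L_n(G)}.$$
\item[(B)] There is $\alpha\in(0,1)$ with the following property. Let $x^0\in\partial\Omega_r$ and $\rho\le r$. If $w$ is a bounded solution in $\Omega_r\cap B_\rho(x^0)$ vanishing continuously on $\partial\Omega_r\cap B_\rho(x^0)$, then $|w(x)|\le C(|x-x^0|/\rho)^\alpha\sup|w|$.
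\item[(C)] (Carleson estimate and boundary Harnack principle.) Let $v,w$ be positive solutions in $\Omega\cap\cP_{2\rho}(\hat y)$ vanishing continuously on $\partial\Omega\cap\cP_{2\rho}(\hat y)$, and let $z=\hat y+\rho e_n$. Then $v\le Cv(z)$ and $v/w\asymp v(z)/w(z)$ in $\Omega\cap\cP_\rho(\hat y)$.
\end{itemize}

Covering and Harnack chains give a \emph{shell form} of (C). Suppose that $v,w$ are positive solutions vanishing on $\partial\Omega$ only in the shell between $\cP_{\rho/t}(\hat y)$ and $\cP_{t\rho}(\hat y)$, with a fixed $t>1$. Then the same two estimates hold on $\Omega\cap\partial\cP_\rho(\hat y)$, with $z=\hat y+2K\rho e_n$.

Put $z_r=\frac74Kre_n$, and let $\sigma_r$ be the restriction of $\omega_r^{z_r}$ to $\Gamma_r$. The next lemma is standard, and we include its short proof.

\begin{lemma}\label{sigma}
Let $\cL$ be regular.
\begin{itemize}
\item[(a)] If $E$ is a disc of radius $\ep r$ in $T_r$, or the part of $\Gamma_r$ over a ball of radius $\ep r$ contained in $B'_r$, then $\omega_r^{z_r}(E)\ge c(\ep)$.
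\item[(b)] $\sigma_r(B'_{2\rho}(y))\le C\sigma_r(B'_\rho(y))$ for $|y|\le r/2$ and $\rho\le r/16$.
\item[(c)] $\sigma_r\le C\sigma_{2r}$. If $R\ge2r$, then $\sigma_R\le C\sigma_r$ on $\overline{B'_{r/2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply (B) to $1-\omega_r^x(E)$ at the center of $E$, and then use the Harnack inequality.

(b) Let $v(x)=\omega_r^x(B'_{2\rho}(y))$ and $w(x)=\omega_r^x(B'_\rho(y))$. At the point $\hat y+6K\rho e_n$ we have $v\le1$ and, as in (a), $w\ge c$. By the shell form of (C), $v\le Cw$ on $\Omega\cap\partial\cP_{3\rho}(\hat y)$. The maximum principle carries this inequality to $z_r$.

(c) The first assertion follows from \eqref{markov} and the Harnack inequality. For the second, let $E\subset\overline{B'_{r/2}}$, $v(x)=\omega_R^x(E)$ and $M=\sup_{S_{3r/4}}v$. Then $v\le M$ outside $\cP_{3r/4}$. By (B), $v\le M/2$ on the part of $S_r$ close to $\partial\Omega$. The Harnack inequality for $M-v$ now gives $v\le(1-c)M$ on $S_r$. Hence \eqref{markov} and the shell form of (C) yield
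$$
M\le\sup_{x\in S_{3r/4}}\omega_r^x(E)+(1-c)M\le C\sigma_r(E)+(1-c)M .
$$
Thus $\sigma_R(E)=v(z_R)\le M\le C\sigma_r(E)$.
\end{proof}

\section{Growth estimates near the boundary}\label{sec3}

In this section $\cL$ is regular and $U(x)=\omega_2^x(S_2)$. Fix an integer $k\ge2$ and the pole $x^0=z_{r_{k+3}}$. No constant will depend on $k$. We write $\sigma_j$ for $\sigma_{r_j}$ and define
$$
\pi_j=\omega_{r_j}^{x^0}\big|_{S_{r_j}},\quad W_j=\pi_j(S_{r_j})\quad(0\le j\le k),\qquad
\kappa_j=\int\omega_{r_j}^x\big|_{\Gamma_{r_j}}d\pi_{j+1}(x)\quad(0\le j<k).
$$
By \eqref{markov},
\begin{equation}\label{sweep}
\int\omega_{r_j}^x\,d\pi_{j+1}(x)=\pi_j+\kappa_j,\qquad \kappa_j\le\omega_{r_j}^{x^0}.
\end{equation}

\begin{lemma}\label{pi}
\begin{itemize}
\item[(a)] $\pi_j(E)\ge cW_j$ for every disc $E\subset T_{r_j}$ of radius $r_j/4$.
\item[(b)] $W_j\,U(r_je_n)\asymp W_0$. In particular, $W_{j+1}\asymp W_j$.
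\item[(c)] $\kappa_j\asymp W_j\sigma_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply (C) to $\omega_{r_j}^x(E)$ and $\omega_{r_j}^x(S_{r_j})$, and use Lemma~\ref{sigma}(a).

(b) For $j=0$ this says $U(2e_n)\asymp1$, which follows from Lemma~\ref{sigma}(a). For $j\ge1$ we have $W_0=U(x^0)=\int U\,d\pi_j$. Here $U\le CU(r_je_n)$ on $S_{r_j}$ by (C), and $U\ge cU(r_je_n)$ on $T_{r_j}$ by the Harnack inequality. It remains to use (a).

(c) We have $\omega_{r_j}^x\ge c\sigma_j$ for $x\in T_{r_{j+1}}$, so (a) gives the lower bound. If $E\subset B'_{r_{j+2}}$, the shell form of (C) gives $\omega_{r_j}^x(E)\le C\sigma_j(E)$ on $S_{r_{j+1}}$, and hence $\kappa_j(E)\le CW_j\sigma_j(E)$. If $E\subset\Gamma_{r_j}$ is disjoint from $B'_{r_{j+2}}$, we use \eqref{sweep} and apply (C) in $\Omega_{r_{j+2}}$:
$$
\kappa_j(E)\le\omega_{r_j}^{x^0}(E)\le C\sigma_j(E)\,\omega_{r_j}^{x^0}(S_{r_j})=CW_j\sigma_j(E).\qedhere
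$$
\end{proof}

Put
$$
\phi_j=r_jW_j,\qquad g_j=\ln\frac{\phi_{j+1}}{\phi_j},\qquad m_j=\frac{\kappa_j}{\phi_j} .
$$
Then $|g_j|\le C$ and $m_j\asymp\sigma_j/r_j$. We also write
$$
\beta'_j=\|\mathbf b'\|_{L_n(\Omega_{r_j})},\qquad \beta^n_j=\|b^n\|_{L_n(\Omega_{r_j})},\qquad
\beta_j(\xi)=\beta'_j|\xi'|+\beta_j^n|\xi_n| .
$$
The next lemma compares one step of the growth with the position of $\partial\Omega$ relative to an arbitrary hyperplane $\xi\cdot x=0$.

\begin{lemma}\label{step}
There are a constant $N$ and $N$-Lipschitz functions $V_0,\dots,V_k$ on $\R^n$, with $V_j(0)=0$, such that for all $j<k$ and $\xi\in\R^n$
\begin{equation}\label{onestep}
g_j\xi_n+V_{j+1}(\xi)-V_j(\xi)\le
\int\big[N(\xi\cdot\hat y)_+-N^{-1}(\xi\cdot\hat y)_-\big]dm_j+N\beta_j(\xi).
\end{equation}
\end{lemma}

\begin{proof}
If $\xi_n\ge0$, then $\xi\cdot x\ge|\xi|r_j/4$ on some disc of radius $r_j/4$ in $T_{r_j}$. By Lemma~\ref{pi}(a), for such $\xi$ and some $c_1\in(0,1)$,
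\begin{equation}\label{c1}
\frac1{\phi_j}\int(\xi\cdot x)_+d\pi_j\ge c_1|\xi|,\qquad
\frac1{\phi_j}\int|\xi\cdot x|\,d\pi_j\le3K|\xi| .
\end{equation}
Let $\theta=c_1/(6K)$ and $\psi(t)=\max\{t,\theta t\}$. Define
$$
H_j(\xi)=
\begin{cases}
\phi_j^{-1}\int\psi(\xi\cdot x)\,d\pi_j,&\xi_n\ge0,\\[3pt]
\min\big\{\phi_j^{-1}\int\xi\cdot x\,d\pi_j,\ -\frac{c_1}2|\xi|\big\},&\xi_n<0,
\end{cases}
\qquad
V_j(\xi)=\xi_n\ln\frac{|H_j(\xi)|}{|\xi|},
$$
and $V_j(0)=0$. By \eqref{c1}, $\frac{c_1}2|\xi|\le|H_j(\xi)|\le3K|\xi|$, and $H_j(\xi)$ has the sign of $\xi_n$ if $\xi_n\ne0$. The function $V_j$ is homogeneous of degree one, is uniformly Lipschitz in each of the two half-spaces, and vanishes on their common boundary. So it is uniformly Lipschitz in $\R^n$. It suffices to prove \eqref{onestep} for $|\xi|=1$.

Suppose first that $\xi\cdot\hat y\ge c_1r_j/2$ at some point of $\Gamma_{r_j}$. Then $\xi\cdot\hat y\ge c_1r_j/4$ on a ball of radius $cr_j$ contained in $B'_{r_j}$. Lemma~\ref{sigma}(a) gives $\int(\xi\cdot\hat y)_+dm_j\ge c$. The integral $\int|\xi\cdot\hat y|\,dm_j$ and the left-hand side of \eqref{onestep} are bounded, so \eqref{onestep} holds for large $N$.

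Now suppose that $\xi\cdot\hat y<c_1r_j/2$ on $\Gamma_{r_j}$. Taking $y$ in the direction of $\xi'$, we find $|\xi'|-K|\xi_n|<1/2$, whence $|\xi_n|\ge1/(4K)$. Let $h=\psi$ if $\xi_n>0$, and $h(t)=t$ if $\xi_n<0$. Let $v$ be the solution in $\Omega_{r_j}$ with boundary values $h(\xi\cdot x)$. The function $h(\xi\cdot x)$ is a maximum of at most two linear functions. Applying (A) to the difference between each of them and $v$, we get
$$
h(\xi\cdot x)\le v(x)+Cr_j\beta_j(\xi)\quad\text{in }\Omega_{r_j}.
$$
Integrate against $\pi_{j+1}$, use \eqref{sweep}, and divide by $\phi_j$:
$$
\frac{e^{g_j}}{\phi_{j+1}}\int h(\xi\cdot x)\,d\pi_{j+1}-\frac1{\phi_j}\int h(\xi\cdot x)\,d\pi_j
\le\int h(\xi\cdot\hat y)\,dm_j+C\beta_j(\xi).
$$
If $\xi_n<0$, then $\xi\cdot x<c_1r_j/2$ on $S_{r_j}$, because $S_{r_j}$ lies above $\Gamma_{r_j}$. Together with \eqref{c1} for $-\xi$, this shows that the minimum defining $H_j(\xi)$ equals its first entry. Therefore, for either sign of $\xi_n$,
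\begin{equation}\label{Hstep}
e^{g_j}H_{j+1}(\xi)-H_j(\xi)\le\int h(\xi\cdot\hat y)\,dm_j+C\beta_j(\xi).
\end{equation}
The left-hand side of \eqref{onestep} equals $\xi_n\ln(e^{g_j}H_{j+1}/H_j)$. By the mean value theorem, this is the left-hand side of \eqref{Hstep} multiplied by $\xi_n/H^*$, where $H^*$ lies between $H_j$ and $e^{g_j}H_{j+1}$. Since $\xi_n/H^*\asymp1$, inequality \eqref{onestep} follows for large $N$.
\end{proof}

\begin{lemma}\label{repr}
There is $\mu\in\cM(A)$, with $A=A(n,\nu,\mathfrak B,K)$, such that for $r_k\le r\le1$
$$
|Y_\mu(r)|\le C(1+J'(r)),\qquad
\Big|\ln\frac{U(re_n)}r+I_\mu(r)\Big|\le C(1+J_n(r)).
$$
\end{lemma}

\begin{proof}
Consider the set $\mathcal K\subset(\R^n)^k$ of all sequences
$$
\Big(\int\hat y\,w_j\,dm_j+E_j+Q_j-Q_{j+1}\Big)_{0\le j<k},
$$
where the Borel functions $w_j$ and the vectors $E_j,Q_j\in\R^n$ satisfy
$$
N^{-1}\le w_j\le N,\qquad |E'_j|\le N\beta'_j,\qquad|E_{j,n}|\le N\beta^n_j,\qquad|Q_j|\le N .
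$$
This set is convex and compact. Denote the right-hand side of \eqref{onestep} by $R_j(\xi)$. The support function of $\mathcal K$ at $(\xi^0,\dots,\xi^{k-1})$ equals
$$
\sum_{j=0}^{k-1}R_j(\xi^j)+N\sum_{j=0}^k|\xi^j-\xi^{j-1}|,\qquad \xi^{-1}=\xi^k=0 .
$$
On the other hand, summation of \eqref{onestep} gives
$$
\sum_{j=0}^{k-1}g_j\xi^j_n\le\sum_{j=0}^{k-1}R_j(\xi^j)+\sum_{j=0}^k\big(V_j(\xi^j)-V_j(\xi^{j-1})\big),
$$
which does not exceed the support function. By the separation theorem, $(g_je_n)_{j<k}\in\mathcal K$. Fix corresponding $w_j,E_j,Q_j$. For $l\le k$ we obtain
\begin{equation}\label{telescope}
\sum_{j<l}\int\hat y\,w_j\,dm_j=e_n\ln\frac{\phi_l}{\phi_0}-\sum_{j<l}E_j+O(1).
\end{equation}

For $j\ge k$ put $w_j=1$ and $m_j=\sigma_j/r_j$. Let $m=\sum_{j\ge0}w_jm_j$, and let $d\mu=|y|^ndm$ on $0<|y|\le1$. Only the terms with $j\le i+1$ contribute to $m$ on the annulus $\{r_{i+2}<|y|\le r_{i+1}\}$. By Lemma~\ref{sigma}(c), $m\asymp\sigma_i/r_i$ there. The same lemma shows that $\sigma_{i+1}\asymp\sigma_i$ on $\overline{B'_{r_{i+2}}}$. Hence
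$$
\mu\asymp r_i^{n-1}\sigma_i\quad\text{on }\{r_{i+4}<|y|\le r_{i+1}\},\qquad i\ge0 .
$$
Lemma~\ref{sigma}(a) now gives $\mu(B'_r)\asymp r^{n-1}$, and also $\mu(B'_\rho(y))\asymp\rho^{n-1}$ for $|y|/16<\rho\le2$, $|y|\le1$. For $\rho\le|y|/16$ the doubling inequality follows from Lemma~\ref{sigma}(b); near the unit sphere we use that $B'_\rho(y)\cap B'_1$ contains a ball of radius $\rho/2$. Thus $\mu\in\cM(A)$.

The measure $m_j$ is concentrated on $\{|y|\le r_j\}$ and has mass at most $C/r_j$. So the left-hand side of \eqref{telescope} differs from $(Y_\mu(r_l),I_\mu(r_l))$ by at most $C+C\sum_{j<l}r_l/r_j\le C$. By Lemma~\ref{pi}(b), $\phi_l/\phi_0\asymp r_l/U(r_le_n)$. Finally,
$$
\sum_{j<l}\beta'_j\le C(1+J'(r_l)),\qquad\sum_{j<l}\beta^n_j\le C(1+J_n(r_l)).
$$
This proves the lemma for $r=r_l$. The Harnack inequality gives the intermediate values of $r$.
\end{proof}

\section{Main results}

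We return to arbitrary operators of the form \eqref{op}.

\begin{thm}\label{direct}
For every $\cL$ there is $\mu\in\cM(A)$, with $A=A(n,\nu,\mathfrak B,K)$, such that
$$
|Y_\mu(r)|\le C(1+J'(r)),\qquad 0<r\le1,
$$
and the following holds whenever $0<2r\le R\le2$. The constant $C_R$ may also depend on $R$.
\begin{itemize}
\item[(i)] If $u$ is a nonnegative supersolution in $\Omega_{2R}$, then
$$
u(re_n)\ge C_R^{-1}\,r\exp\big(-I_\mu(r)-CJ_n(r)\big)\min_{T_R}u .
$$
\item[(ii)] Let $G\subset\Omega_{2R}$ be open and $u\in W^2_{n,loc}(G)\cap C(\overline G)$. If $\cL u\le0$ in $G$ and $u\le0$ on $\partial G\cap\cP_{2R}$, then
$$
u\le C_R\,r\exp\big(-I_\mu(r)+CJ_n(r)\big)\sup_Gu_+\quad\text{in }G\cap\cP_r .
$$
\end{itemize}
\end{thm}

\begin{proof}
We approximate $\cL$ in the spirit of \cite{S08,AN16}. Let $\mathbf a_k\to\mathbf a$ a.e. be mollifications, and let $\chi_k$ be the characteristic function of $\{|\mathbf b|\le k\}$. The operators $\cL_k$ with coefficients $\mathbf a_k$ and $\chi_k\mathbf b$ are regular. For $u\in W^2_{n,loc}$,
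\begin{equation}\label{approx}
\cL_ku-\chi_k\cL u=(\chi_k\mathbf a-\mathbf a_k):D^2u\to0\quad\text{in }L_{n,loc}.
\end{equation}
Apply Lemma~\ref{repr} to $\cL_k$ with the same index $k$. This gives functions $U_k$ and measures $\mu_k$. Along a subsequence, $\mu_k$ converges weakly to a measure $\mu$, which belongs to $\cM(A)$ with a larger $A$. Replacing the limits of integration by continuous cutoffs changes $I$ and $Y$ only by $O(1)$. Hence $Y_\mu$ satisfies the stated bound, and for each fixed $r$
\begin{equation}\label{limit}
\limsup_{k\to\infty}\Big|\ln\frac{U_k(re_n)}r+I_\mu(r)\Big|\le C(1+J_n(r)).
\end{equation}

(i) Let $v_k$ solve $\cL_kv_k=0$ in $\Omega_R$ with fixed continuous boundary values between $0$ and $1$. We choose them to vanish outside $T_R$ and to equal $1$ on the concentric disc of half the radius. By (C), $v_k\ge C_R^{-1}U_k$ in $\Omega_{R/2}$. By (B), $v_k\le C_R\tau^\alpha$ where $d(x)\le\tau$. The set $\Omega_R\cap\{d>\tau\}$ has compact closure in $\Omega_{2R}$. On this set, (A) and \eqref{approx} give
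$$
(v_k-C_R\tau^\alpha)\min_{T_R}u\le u+o(1),\qquad k\to\infty .
$$
Use \eqref{limit} and let $\tau\to0$.

(ii) Now let $v_k$ be the $\cL_k$-elliptic measure of $S_R$ in $\Omega_R$. By (C), $v_k\le C_RU_k(re_n)$ in $\Omega_r$. For $\tau>0$, the set $\{x\in G\cap\cP_R:u(x)>\tau\}$ has compact closure in $G$. At each of its boundary points either $u=\tau$ or $v_k=1$. So (A) and \eqref{approx} give $u\le\tau+v_k\sup_Gu_++o(1)$ on this set. Again use \eqref{limit} and let $\tau\to0$.
\end{proof}

If $J'(0)+J_n(0)<\infty$, then $\mu$ is balanced, and every positive solution vanishing on the boundary satisfies $u(re_n)\asymp re^{-I_\mu(r)}$, with constants depending on the solution and the operator. We now prove the converse.

\begin{thm}\label{converse}
Let $\mu\in\cM_0$. For every sufficiently small $\ep>0$ there are $\rho>0$, a uniformly elliptic matrix $\mathbf a$ that is locally Lipschitz in $\Omega_\rho$, and a positive function $u\in C^2(\Omega_\rho)\cap C(\overline{\Omega}_\rho)$ such that
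$$
\mathbf a:D^2u=0\ \text{ in }\Omega_\rho,\qquad u=0\ \text{ on }\Gamma_\rho,\qquad
u(re_n)\asymp r\,e^{-\ep I_\mu(r)}\ \text{ as }r\to0 .
$$
The ellipticity constant and the implied constants depend on $n$, $K$, $\mu$ and $\ep$.
\end{thm}

\begin{proof}
The proof has four steps. The symbols $m_j$, $\kappa_j$, $W_j$, $Q_j$ are defined anew, and $j\ge1$. Constants may depend on $\mu$. From Step 2 on they may also depend on $\ep$.

\paragraph{$\boxed{1.}$}
We first construct boundary measures $\kappa_j$ with prescribed first moments. Put
$$
\eta(y)=(1-|y|^2)_+,\qquad dm_j=\big(\eta(y/r_j)-\eta(y/r_{j+1})\big)|y|^{-n}d\mu,\qquad d\lambda=|y|^{2-n}d\mu .
$$
Then $m_j$ is concentrated on $B'_{r_j}$, and $0\le m_j\le3r_j^{-2}\lambda$, with equality in the last inequality on $B'_{r_{j+1}}$. Define
$$
Q_j=\sum_{1\le i<j}\int y\,dm_i,\qquad I_j=\sum_{1\le i<j}\int F\,dm_i,\qquad\Phi_j=e^{\ep I_j}.
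$$
The function $\eta(y)-\eta(y/r_j)$ differs from the characteristic function of $\{r_j<|y|<1\}$ by at most $|y|^2$ for $|y|>r_j$, and by at most $|y|^2/r_j^2$ for $|y|\le r_j$. Therefore
$$
|Q_j|\le C,\qquad I_j=I_\mu(r_j)+O(1),\qquad\Phi_{j+1}=\Phi_j(1+O(\ep)).
$$

The matrix $G_j=\int y\otimes y\,dm_j$ satisfies $G_j\asymp r_j\mathcal I$. Put
$$
\ell_j=G_j^{-1}\int yF\,dm_j,\qquad \ell_0=\ell_1,\qquad t_j=\int(F-\ell_j\cdot y)\,dm_j .
$$
These quantities are bounded, and
\begin{equation}\label{orth}
\int(F-\ell_j\cdot y)\,y\,dm_j=0,\qquad I_{j+1}-I_j=t_j+\ell_j\cdot(Q_{j+1}-Q_j).
\end{equation}
Define $v_j=(v'_j,v_{j,n})\in\R^n$ by
$$
v'_j=\ep Q_j\int_0^1e^{-\ep Q_j\cdot(\ell_{j-1}+s(\ell_j-\ell_{j-1}))}ds,\qquad
v_{j,n}=e^{-\ep\ell_j\cdot Q_j}+\ell_j\cdot v'_j .
$$
Then $v'_j=\ep Q_j+O(\ep^2)$ and $v_{j,n}=1+O(\ep)$. Moreover,
$$
v_{j,n}-\ell\cdot v'_j=e^{-\ep\ell\cdot Q_j}\qquad\text{for both }\ell=\ell_j\text{ and }\ell=\ell_{j-1}.
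$$
Let $P_j=\Phi_jv_j$. By the last identity and \eqref{orth},
$$
(P_{j+1}-P_j)\cdot(-\ell_j,1)=e^{\ep(I_j-\ell_j\cdot Q_j)}(e^{\ep t_j}-1)=\gamma_jt_j,
$$
where
$$
\gamma_j=e^{\ep(I_j-\ell_j\cdot Q_j)}\int_0^\ep e^{st_j}ds=\ep\Phi_j(1+O(\ep)).
$$
Also $P'_{j+1}-P'_j=\gamma_j(Q_{j+1}-Q_j+h_j)$ with $|h_j|\le C\ep$. Put
$$
d\kappa_j=\gamma_j\big(1+y\cdot G_j^{-1}h_j\big)\,dm_j .
$$
For small $\ep$ we have $\kappa_j\asymp\ep\Phi_jm_j$. By construction $\int y\,d\kappa_j=P'_{j+1}-P'_j$, and by \eqref{orth}, $\int(F-\ell_j\cdot y)\,d\kappa_j=\gamma_jt_j$. Hence
\begin{equation}\label{moment}
\int\hat y\,d\kappa_j=P_{j+1}-P_j .
\end{equation}

Let $|\kappa_j|$ be the total mass of $\kappa_j$. Put $W_1=|\kappa_1|$, $W_{j+1}=W_j+|\kappa_j|$ and $p_j=P_j/W_j$. For small $\ep$ the numbers $\Phi_j/r_j$ grow geometrically, so
\begin{equation}\label{W}
W_j\asymp|\kappa_j|\asymp\ep\Phi_j/r_j,\qquad|p'_j|\le Cr_j,\qquad p_{j,n}\asymp r_j/\ep ,
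\end{equation}
with constants independent of $\ep$. Thus we may fix any $\ep$ so small that
\begin{equation}\label{cone}
z_n-F(y)\ge2K|z'-y|+r_j\qquad\text{for }|y|\le r_j,\quad z\in B_{r_j}(p_j)\cup B_{r_j}(p_{j+1}).
\end{equation}
For such $y,z$ and $0<s\le1$, the point $x=\hat y+s(z-\hat y)$ lies in $\Omega$, and $d(x)\asymp|x-\hat y|\asymp sr_j$. On the convex hull of the two balls in \eqref{cone} we have $d(x)\asymp|x|\asymp r_j$.

\paragraph{$\boxed{2.}$}
Next we construct matrix fields. Let $\zeta_j$ be a smooth radial probability density supported in $B_{\tau r_j}(p_j)$ and positive on $\overline{B_{\tau r_j/2}(p_j)}$. All $\zeta_j$ are obtained from one function by translation and scaling, and $\tau\in(0,1)$ is chosen below. By \eqref{moment},
$$
\varpi_j=W_{j+1}^{-1}(W_j\zeta_j\,dx+\kappa_j)
$$
is a probability measure on $\overline\Omega$ with barycenter $p_{j+1}$. Its covariance matrix $\Sigma_j$ satisfies $\Sigma_j\ge cr_j^2\mathcal I$, with $c$ independent of $\tau$. To see this, apply Lemma~\ref{nonflat} to $l(w)=\xi\cdot(w-p_{j+1})$, $|\xi|=1$, with $x=p_j$, $y^0=0$ and $\rho=r_{j+1}$. Either $\int l^2\zeta_j\ge l(p_j)^2\ge cr_j^2$, or $l^2\ge cr_j^2$ on a set of $\kappa_j$-measure at least $cW_j$.

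Now fix $\tau$ so small that
$$
\theta_j(z,w)=1+(z-p_{j+1})\cdot\Sigma_j^{-1}(w-p_{j+1})\in[\tfrac12,\tfrac32]
$$
for $z\in\operatorname{supp}\zeta_{j+1}$ and $w\in\operatorname{supp}\varpi_j$. We have
$$
\int\theta_j\,d\varpi_j(w)=1,\qquad\int(w-z)\theta_j\,d\varpi_j(w)=0,\qquad\int\theta_j\zeta_{j+1}(z)\,dz=1 .
$$
Put $Z_j(z,w)=\theta_j(z,w)\zeta_{j+1}(z)$.

Let $\varphi\in C(\overline\Omega)\cap C^2(\Omega)$ satisfy $|D^2\varphi|=O(d^{\gamma-2})$ for some $\gamma>0$. Taylor's formula gives
\begin{align*}
\int\varphi\,d\varpi_j&-\int\varphi\zeta_{j+1}
=\iint\big[\varphi(w)-\varphi(z)-D\varphi(z)\cdot(w-z)\big]Z_j\,dz\,d\varpi_j(w)\\
&=\iint\int_0^1s\,(z-w)\otimes(z-w):D^2\varphi(w+s(z-w))\,ds\;Z_j\,dz\,d\varpi_j(w).
\end{align*}
The integral converges absolutely, because $d\ge csr_j$ at the point $w+s(z-w)$. Substituting $x=w+s(z-w)$ and $t=1/s$, we obtain
\begin{equation}\label{identity}
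\int_\Omega M_j:D^2\varphi\,dx=W_j\int\varphi\zeta_j+\int\varphi\,d\kappa_j-W_{j+1}\int\varphi\zeta_{j+1},
\end{equation}
where $M_j$ is the nonnegative matrix field
\begin{equation}\label{M}
M_j(x)=W_{j+1}\int(x-w)\otimes(x-w)\int_1^\infty t^{n-1}Z_j(w+t(x-w),w)\,dt\,d\varpi_j(w).
\end{equation}

\paragraph{$\boxed{3.}$}
We claim that $M_j(x)=0$ for $|x|>Cr_j$, and that for $x\in\Omega\cap B_1$, with $d=d(x)$,
\begin{align}
|M_j(x)|+d\,|DM_j(x)|&\le C\,\Phi_jr_j^{-2}\,d^{2-n}\lambda(B'_d(x')),\label{upper}\\
M_j(x)&\ge c\,\Phi_jr_j^{-2}\,d^{2-n}\lambda(B'_d(x'))\,\mathcal I\qquad\text{if }|x|\le c_2r_j ,\label{lower}
\end{align}
where $c_2>0$ is a small constant.

A point $w$ contributes to \eqref{M} only if $x$ lies on a segment from $w$ to $\operatorname{supp}\zeta_{j+1}$, and then $t\le Cr_j/|x-w|$. This proves the assertion about the support. It also shows that the integrand of $d\varpi_j$ is $O(|x-w|^{2-n})$, and that its gradient in $x$ is $O(|x-w|^{1-n})$. For $w=\hat y$ we have $|x-\hat y|\asymp d$. So $\kappa_j$ contributes at most $Cd^{2-n}\kappa_j(B'_{Cd}(x'))$ to the left-hand side of \eqref{upper}. The term $W_j\zeta_j$ contributes at most $CW_jr_j^{2-n}$. It does so only where $d\asymp|x|\asymp r_j$, and there $\lambda(B'_d(x'))\asymp r_j$. Now \eqref{upper} follows from \eqref{W} and the doubling property of $\lambda$.

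Let $|x|\le c_2r_j$. By \eqref{cone} with $y=0$, the vector $p_{j+1}-x$ lies in the cone $\{\xi_n\ge2K|\xi'|\}$ if $c_2$ is small. So the ray from $p_{j+1}$ through $x$ meets $\partial\Omega$ at a point $\hat y^*$ with $|x-\hat y^*|\asymp d$. Decreasing $c_2$, we get $|y^*|\le r_j/4$. Write $p_{j+1}=\hat y^*+t_*(x-\hat y^*)$, so that $t_*\asymp r_j/d$. If $c_3$ is small, then
$$
\hat y+t(x-\hat y)\in B_{\tau r_{j+1}/2}(p_{j+1})\qquad\text{for }|y-y^*|<c_3d,\quad t_*\le t\le(1+c_3)t_* .
$$
For these $y$ the inner integral in \eqref{M} is at least $cd^{-n}$. Given a unit vector $\xi$, apply Lemma~\ref{nonflat} to $l(w)=\xi\cdot(w-x)$, which vanishes at $x$. We find a ball $B'\subset B'_{c_3d}(y^*)\subset B'_{r_{j+1}}$ of radius $cd$ on which $|\xi\cdot(\hat y-x)|\ge cd$. Thus $\xi\cdot M_j(x)\xi\ge cd^{2-n}\kappa_j(B')$. Since $\kappa_j\asymp\Phi_jr_j^{-2}\lambda$ on $B'_{r_{j+1}}$, the doubling property gives \eqref{lower}.

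Choose $R$ with $\overline{\cP}_{2R}\subset B_{c_2}$. For $2\le k\le\infty$ put
$$
M^{(k)}=\sum_{1\le j<k}M_j,\qquad\mathbf a^{(k)}=M^{(k)}/\operatorname{tr}M^{(k)} .
$$
For $x\in\Omega_{2R}$ let $j(x)$ be the largest $j<k$ with $|x|\le c_2r_j$. The terms of $M^{(k)}(x)$ with $j>j(x)+C$ vanish, and $\Phi_jr_j^{-2}$ grows geometrically. So the sum of the bounds \eqref{upper} is comparable to the single bound \eqref{lower} with $j=j(x)$. Consequently, uniformly in $k$,
$$
\mathbf a^{(k)}\asymp\mathcal I,\qquad|D\mathbf a^{(k)}|\le C/d\qquad\text{in }\Omega_{2R}.
$$
Moreover, $\mathbf a^{(k)}=\mathbf a^{(\infty)}$ outside $\cP_{C_1r_k}$ for some constant $C_1$.

\paragraph{$\boxed{4.}$}
It remains to construct the solution. Take a large index $i$, with $r_i<R$. Let $f$ be a Lipschitz function on $\partial\Omega_{2R}$ with $0\le f\le1$. We require that $f$ is supported in the part of $\partial\Omega$ over $\{r_{i+2}\le|y|\le r_{i+1}\}$ and equals $1$ over a ball of radius $r_{i+2}/4$. For $k>i+1$ the number
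$$
\Theta=\sum_{1\le j<k}\int f\,d\kappa_j
$$
does not depend on $k$, and $\Theta\ge cW_i$. Let $u^{(k)}$ solve $\mathbf a^{(k)}:D^2u^{(k)}=0$ in $\Omega_{2R}$ with boundary values $f$. Then $0<u^{(k)}\le1$ in $\Omega_{2R}$.

Fix $\Psi\in C_0^\infty(\cP_{2R})$ with $0\le\Psi\le1$ and $\Psi=1$ on $\cP_R$. The Lipschitz continuity of $f$ and (B), used on a ball of radius $|x-\hat y|^{1/2}$, give $|u^{(k)}(x)-f(\hat y)|\le C(i)|x-\hat y|^{\alpha/2}$. By the scaled interior Schauder estimates, on $\operatorname{supp}\Psi$ we have
$$
|Du^{(k)}|\le C/d,\qquad|D^2u^{(k)}|\le C(i)\,d^{\alpha/2-2},
$$
where the first constant does not depend on $i$. So \eqref{identity} applies to $\varphi=\Psi u^{(k)}$. Let $k$ be finite and so large that $\operatorname{supp}\zeta_k\subset\cP_R$. Summing over $j<k$ and using the equation, we obtain
$$
W_k\int u^{(k)}\zeta_k=\Theta+W_1\int\varphi\zeta_1-\int M^{(k)}:\big(2D\Psi\otimes Du^{(k)}+u^{(k)}D^2\Psi\big)dx .
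$$
Only boundedly many $M_j$ are nonzero outside $\cP_R$. By \eqref{upper}, the last integral is bounded in absolute value by
$$
C\int_{\Omega_{2R}}d^{1-n}\lambda(B'_d(x'))\,dx\le C,
$$
because $\int\lambda(B'_t(x'))\,dx'\le Ct^{n-1}$. Hence $W_k\int u^{(k)}\zeta_k=\Theta+O(1)$, uniformly in $i$ and $k$. Since $W_i\to\infty$, we can fix $i$ so that the right-hand side lies between $\Theta/2$ and $2\Theta$. The Harnack inequality then gives, for all large $k$,
\begin{equation}\label{uk}
u^{(k)}(r_ke_n)\asymp1/W_k .
\end{equation}

Let $u=u^{(\infty)}$. The functions $u$ and $u^{(k)}$ have the same boundary values, and they solve the same equation outside $\cP_{C_1r_k}$. Both vanish on $\Gamma_{r_{i+2}}$. The maximum principle, followed by (B) and (C), gives
$$
|u-u^{(k)}|(Nr_ke_n)\le\sup_{\Omega_{C_1r_k}}(u+u^{(k)})\le CN^{-\alpha}(u+u^{(k)})(Nr_ke_n)
$$
for large $N$ and for $k$ so large that $2Nr_k\le r_{i+2}$. Fix $N$ with $CN^{-\alpha}\le1/2$. Then $u$ and $u^{(k)}$ are comparable at $Nr_ke_n$. By the Harnack inequality, \eqref{uk} and \eqref{W},
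$$
u(r_ke_n)\asymp1/W_k\asymp r_ke^{-\ep I_\mu(r_k)} .
$$
The theorem follows with $\rho=r_{i+2}$ and $\mathbf a=\mathbf a^{(\infty)}$.
\end{proof}

Let $\mathfrak L$ be the class of all operators \eqref{op}, with arbitrary $\nu$ and $\mathfrak B$, for which $J'(0)+J_n(0)<\infty$. By a \emph{vanishing solution} we mean a solution in some $\Omega_\rho$ that is continuous in $\overline\Omega_\rho$ and equals zero on $\Gamma_\rho$. It may change sign.

\begin{thm}[\textbf{Main Theorem}]\label{main}
Let $F$ be any Lipschitz function with $F(0)=0$.
\begin{itemize}
\item[(a)] The inequality $\liminf_{r\to0}u(re_n)/r>0$ holds for all $\cL\in\mathfrak L$ and all positive supersolutions in any $\Omega_\rho$ if and only if
$$\sup_{0<r<1}I_\mu(r)<\infty\quad\text{for every }\mu\in\cM_0 .$$
\item[(b)] The relation $u(x)=o(|x|)$ as $x\to0$ holds for all $\cL\in\mathfrak L$ and all vanishing solutions if and only if
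$$\lim_{r\to0}I_\mu(r)=+\infty\quad\text{for every }\mu\in\cM_0 .$$
\item[(c)] The relation $u(x)=O(|x|)$ as $x\to0$ holds for all $\cL\in\mathfrak L$ and all vanishing solutions if and only if
$$\inf_{0<r<1}I_\mu(r)>-\infty\quad\text{for every }\mu\in\cM_0 .$$
\end{itemize}
If one of these conditions fails, then the corresponding property already fails along the $x_n$-axis for a positive classical vanishing solution of an equation without drift. If $F$ does not change sign, then $\cM_0$ may be replaced by $\cM$, and the assumption $J'(0)<\infty$ may be dropped.
\end{thm}

\begin{proof}
For $\cL\in\mathfrak L$ the measure in Theorem~\ref{direct} is balanced. Sufficiency in (a) follows from part (i) of that theorem. Sufficiency in (b) and (c) follows from part (ii), applied to $\pm u$. If a condition fails for some $\mu\in\cM_0$, then Theorem~\ref{converse} provides the required solution.

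If $F$ does not change sign, then comparable measures give comparable functions $I_\mu$. By Lemma~\ref{rebalance}, each condition is then equivalent to the same condition for all $\mu\in\cM$. Under that condition the proof of sufficiency needs no bound on $Y_\mu$, and hence none on $J'$.
\end{proof}

\begin{remark}
The balance condition cannot be omitted in general: for a half-space $F(y)=\ell\cdot y$ we have $I_\mu=\ell\cdot Y_\mu$. The linearity of $I_\mu$ in $F$ has two consequences. First, the functions $F$ with property (a) form a convex cone. Second, the Hopf--Oleinik lemma holds for all operators above a Lipschitz graph if and only if the estimate in (c) holds for all operators below it.
\end{remark}

\begin{cor}\label{convex}
Let $F$ be convex and nonnegative in $B'_1$. Put
$$
\delta(r)=\max_{0<|y|\le r}\frac{F(y)}{|y|},\qquad\mathcal D(r)=\int_r^1\frac{\delta(t)}t\,dt .
$$
For any operator \eqref{op}, any vanishing solution $u$, any positive supersolution $v$ in some $\Omega_\rho$, and all small $r$,
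$$
\sup_{\Omega_r}|u|\le C_u\,r\,e^{-c\mathcal D(r)+CJ_n(r)},\qquad
v(re_n)\ge c_v\,r\,e^{-C\mathcal D(r)-CJ_n(r)},
$$
where $C_u$ and $c_v>0$ do not depend on $r$. In particular, $u(x)=o(|x|)$ if $\mathcal D(0)=\infty$ and $J_n(r)=o(\mathcal D(r))$.
\end{cor}

\begin{proof}
By Theorem~\ref{direct}, it suffices to show that $c\mathcal D-C\le I_\mu\le C\mathcal D+C$. The upper bound follows from $F(y)\le|y|\delta(|y|)$. For the lower bound, let $t\le1/3$. By convexity there is $y^*$ with $|y^*|=t$ and $F(y^*)=t\delta(t)$. This point maximizes $F$ on $\overline{B'_t}$, so any subgradient of $F$ at $y^*$ is a nonnegative multiple of $y^*$. Hence $F\ge t\delta(t)$ on $B'_t(2y^*)$, and $I_\mu(t)-I_\mu(3t)\ge c\delta(t)$. Summing over $t=3^{-j}$ completes the proof.
\end{proof}

The hypotheses of \cite{AN16} with $\mathcal X=L_n$ imply $J_n(0)<\infty$. So Corollary~\ref{convex} contains the main theorem of that paper for this space, and it does not use the assumption $\mathcal J_\sigma=o(\delta)$. Safonov's condition quoted in the Introduction is covered by Theorem~\ref{direct}(ii): take for $F$ a sum of Lipschitz tents over his balls. The next two examples lie outside the earlier conditions.

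\begin{example}\label{ex1}
Let $y^j=\frac34r_je_1$, $0<h_j\le\frac14$, and $F(y)=\sum_{j\ge1}(h_jr_j-|y-y^j|)_+$. For $\mu\in\cM$,
$$
I_\mu(0)\asymp\sum_jh_j\,r_j^{1-n}\mu(B'_{h_jr_j}(y^j)).
$$
By the doubling property, $r_j^{1-n}\mu(B'_{h_jr_j}(y^j))$ lies between constant multiples of two positive powers of $h_j$. Every power $\gamma>0$ occurs: take the density $(|y-y^j|/r_j)^{\gamma-n+1}$ in $B'_{r_j/4}(y^j)$ and the density $1$ elsewhere.

Hence the Hopf--Oleinik lemma holds for all operators if and only if $\sum h_j^p<\infty$ for every $p>1$. The normal derivative vanishes for all operators if and only if $\sum h_j^p=\infty$ for every $p>1$. For $h_j=1/(4j)$ the lemma always holds, although $\Omega$ satisfies neither the interior Dini condition nor its Reifenberg version from \cite{LXZ}.
\end{example}

\begin{example}\label{ex2}
Let $h_j\to0$. Let $Z$ be the union over $j\ge1$ of the sets $h_jr_j\mathbb Z^{n-1}\cap\{r_{j+1}\le|y|\le r_j\}$, and put $F=\operatorname{dist}(\cdot,Z)$. For large $j$ we have $F\le Ch_jr_j$ on the $j$-th annulus, and each lattice cell inside the annulus contains a ball of proportional size on which $F\ge ch_jr_j$. So this annulus contributes $\asymp h_j$ to $I_\mu$, for any $\mu\in\cM$.

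The normal derivative therefore vanishes for all operators if $\sum h_j=\infty$, and the Hopf--Oleinik lemma holds for all operators otherwise. Safonov's condition is never satisfied, because $F$ has a zero in every ball of proportional size in the $j$-th annulus once $j$ is large.
\end{example}

\begin{remark}
The criteria of Theorem~\ref{main} concern all ellipticity constants at once, since $\nu$ in Theorem~\ref{converse} depends on $\mu$. For boundaries that are not Lipschitz, Theorem~\ref{direct} gives sufficient conditions by comparison with an inner or outer Lipschitz graph, but we do not prove necessity. We have not considered the spaces $\mathcal X$ of \cite{AN16} other than $L_n$.
\end{remark}

\begin{thebibliography}{CFK81}

\bibitem[AN16]{AN16} D.~E. Apushkinskaya and A.~I. Nazarov, \emph{A counterexample to the Hopf--Oleinik lemma (elliptic case)}, Anal. PDE \textbf{9} (2016), 439--458; arXiv:1503.02179.

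\bibitem[AN22]{AN22} D.~E. Apushkinskaya and A.~I. Nazarov, \emph{Around the normal derivative lemma}, arXiv:2206.08043.

\bibitem[Bau84]{Ba84} P.~Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. \textbf{22} (1984), 153--173.

\bibitem[Bur86]{Bu86} K.~Burdzy, \emph{Brownian excursions and minimal thinness. III. Applications to the angular derivative problem}, Math. Z. \textbf{192} (1986), 89--107.

\bibitem[Car02]{Ca02} T.~Carroll, \emph{Boundary behaviour of positive harmonic functions on Lipschitz domains}, Ann. Acad. Sci. Fenn. Math. \textbf{27} (2002), 231--236.

\bibitem[CFK81]{CFK} L.~A. Caffarelli, E.~B. Fabes, and C.~E. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. \textbf{30} (1981), 917--924.

\bibitem[Gar91]{Ga91} S.~J. Gardiner, \emph{A short proof of Burdzy's theorem on the angular derivative}, Bull. London Math. Soc. \textbf{23} (1991), 575--579.

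\bibitem[GKS17]{GKS} N.~Guillen, J.~Kitagawa, and R.~W. Schwab, \emph{Estimates for Dirichlet-to-Neumann maps as integro-differential operators}, arXiv:1710.03152.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[Him70]{Him70} B.~N. Him\v{c}enko, \emph{On the behavior of solutions of elliptic equations near the boundary of a domain of type $A^{(1)}$}, Soviet Math. Dokl. \textbf{11} (1970), 943--944.

\bibitem[Hop52]{H52} E.~Hopf, \emph{A remark on linear elliptic differential equations of second order}, Proc. Amer. Math. Soc. \textbf{3} (1952), 791--793.

\bibitem[KS11]{KS11} H.~Kim and M.~V. Safonov, \emph{Boundary Harnack principle for second order elliptic equations with unbounded drift}, J. Math. Sci. (N.Y.) \textbf{179} (2011), 127--143.

\bibitem[Lie85]{Lie85} G.~M. Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. \textbf{117} (1985), 329--352.

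\bibitem[LXZ19]{LXZ} Y.~Lian, W.~Xu, and K.~Zhang, \emph{Boundary Lipschitz regularity and the Hopf lemma on Reifenberg domains for fully nonlinear elliptic equations}, arXiv:1912.11958.

\bibitem[LZ18]{LZ} Y.~Lian and K.~Zhang, \emph{Boundary Lipschitz regularity and the Hopf lemma for fully nonlinear elliptic equations}, arXiv:1812.11357.

\bibitem[Naz12]{Naz12} A.~I. Nazarov, \emph{A centennial of the Zaremba--Hopf--Oleinik lemma}, SIAM J. Math. Anal. \textbf{44} (2012), 437--453.

\bibitem[Ole52]{O52} O.~A. Oleinik, \emph{On properties of solutions of certain boundary problems for equations of elliptic type}, Mat. Sb. (N.S.) \textbf{30 (72)} (1952), 695--702.

\bibitem[Saf08]{S08} M.~V. Safonov, \emph{Boundary estimates for positive solutions to second order elliptic equations}, arXiv:0810.0522.

\bibitem[Saf10]{S10} M.~V. Safonov, \emph{Non-divergence elliptic equations of second order with unbounded drift}, Amer. Math. Soc. Transl. Ser. 2, vol.~229, 2010, pp.~211--232.

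\bibitem[Saf18]{S18} M.~V. Safonov, \emph{On the boundary estimates for second-order elliptic equations}, Complex Var. Elliptic Equ. \textbf{63} (2018), 1123--1141.

\bibitem[Tor24]{T24} C.~Torres-Latorre, \emph{Boundary estimates for non-divergence equations in $C^1$ domains}, arXiv:2410.15782.

\bibitem[Wid67]{W67} K.-O. Widman, \emph{Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations}, Math. Scand. \textbf{21} (1967), 17--37.

\bibitem[Zar10]{Z10} S.~Zaremba, \emph{Sur un probl\`eme mixte relatif \`a l'\'equation de Laplace}, Bull. Acad. Sci. Cracovie, Ser. A (1910), 313--344.

\end{thebibliography}

\end{document}
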